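\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheoremstyle{maintheorem}{3mm}{3mm}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\odd}{{\operatorname{odd}}}
\renewcommand{\phi}{\varphi}

\begin{document}

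\title{The $L^2$-torsion polytope and a face inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Funke and Kielak that a torsion-free group
satisfying the Atiyah Conjecture, with finitely generated abelianization modulo
torsion, is of polytope class. It rests on an inequality between the polytope of a
matrix and its faces. The case of equality shows that the $L^2$-torsion polytope of
a group vanishes in the presence of a non-cyclic amenable normal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torsion-free group satisfying the Atiyah Conjecture, and suppose that
the quotient $H_1(G)_f$ of $H_1(G)$ by its torsion is finitely generated.
Friedl-L\"uck \cite{FL17} attach to every finite free $L^2$-acyclic $G$-CW-complex
$X$ its \emph{$L^2$-torsion polytope} $P(X;G)$. For $X=EG$ one writes $P(G)$. The
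construction passes through Newton polytopes of Dieudonn\'e determinants. Such a
determinant is a fraction, so its Newton polytope is at first only a formal
difference of two polytopes.

Funke \cite{Fun18} calls $G$ \emph{of polytope class} if, for matrices over $\Z G$,
this difference is always an actual polytope. He proves that amenable groups as
above have this property \cite[Theorem 4.1]{Fun18}. Kielak removed the amenability
assumption by means of his single polytope theorem \cite[Theorem 3.14]{Kie20}, which
has recently been applied and extended in \cite{JKS26,Che26}. Our first aim is a
short proof of these results.

\begin{mainthm}[{\ref{thm:class} \normalfont(Polytope class)}]
Let $\K*H$ be a crossed product of a skew-field with a finitely generated
free-abelian group. If a square matrix $A$ over $\K*H$ is invertible over the
skew-field of fractions, then $\PP(A)$ is a polytope.

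In particular, a torsion-free group $G$ which satisfies the Atiyah Conjecture and
has finitely generated $H_1(G)_f$ is of polytope class.
\end{mainthm}

The algebraic input is not new. The Euclidean algorithm writes $\det A$ as a
fraction whose denominator is supported in the kernel of a prescribed character
$\phi$. Friedl-Harvey \cite[proof of Theorem 2.2]{FH07} used this to obtain a
seminorm, and it is also the starting point in \cite{Fun18}. The bulk of Funke's
proof is the passage from there to a polytope. It consists of a four-step argument
along geodesics in the sphere of directions \cite[Lemma 4.3]{Fun18} and an induction
on the rank of $H$ \cite[Lemma 4.7]{Fun18}. The resulting criterion is still in use,
see \cite[Remark 4.8]{Che26}.

We bypass both lemmas. A denominator as above is its own face in direction $\phi$,
and this gives at once the \emph{face inequality}
\[ F_\phi(\PP(A))\leq \PP(A). \]
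If $\PP(A)=P-Q$, then for generic $\phi$ the inequality says that $Q$ can be
translated into $P$ so as to cover a prescribed vertex. Hence $Q$ is a Minkowski
summand of $P$.

The second main result of \cite{Fun18} is that $P(G)=0$ if $G$ is of type $F$ and of
$P\geq0$-class and has a non-abelian elementary amenable normal subgroup
\cite[Theorem 5.3]{Fun18}. It was a step towards the conjecture of
Friedl-L\"uck-Tillmann \cite[Conjecture 6.4]{FLT19} that $P(G)$ vanishes for
non-cyclic amenable groups, which was then proved in \cite{Kie20}. The equality case
of the face inequality yields both statements.

\begin{mainthm}[{\ref{thm:vanishing} \normalfont(Vanishing and amenability)}]
Suppose that a group $G$ of type $F$ satisfies the Atiyah Conjecture and has a
non-cyclic amenable normal subgroup $N$. Then $G$ is $L^2$-acyclic and $P(G)=0$.
\end{mainthm}

For non-abelian $N$, and for $N=G$, this is due to Kielak \cite{Kie20}. The idea of
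making a chain complex contractible by inverting elements from a normal subgroup
goes back to Rosset \cite{Ros84} and Wegner \cite{Weg09}. In \cite{Fun18,Kie20} it is
implemented by constructing suitable Ore sets in $\Z G$. We need no such
construction, since the rings in which the Euclidean algorithm runs already contain
the required inverses. We also need no structure theory of elementary amenable
groups, no case distinction, and not even Theorem~\ref{thm:class}.

\tableofcontents

\section{Background on polytopes and torsion}

This section fixes notation and recalls the facts on which the definitions rest.
Throughout, $H$ is a finitely generated free-abelian group.

\subsection{Polytopes and their faces}

An \emph{integral polytope} is the convex hull in $H\otimes_\Z\R$ of a non-empty
finite subset of $H$. Let $\Pol(H)$ be the Grothendieck group of integral polytopes
under Minkowski sum. Its quotient by the subgroup $H$ of one-point polytopes is
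denoted by $\Pol_T(H)$.

For a linear form $\phi$, the maximum of $\phi$ on a polytope is additive under
Minkowski sum, and these maxima detect inclusions of polytopes. Hence
$P+S\subseteq Q+S$ implies $P\subseteq Q$. It follows that integral polytopes embed
in $\Pol(H)$ and that
\[ P-Q\leq P'-Q' \quad\Longleftrightarrow\quad P+Q'\subseteq P'+Q \]
defines a partial order on $\Pol(H)$ which is compatible with addition.

The \emph{face} $F_\phi(P)$ is the set of points of $P$ at which $\phi$ is maximal.
Since $F_\phi(P+Q)=F_\phi(P)+F_\phi(Q)$, we obtain a homomorphism
$F_\phi\colon\Pol(H)\to\Pol(H)$.

\subsection{Crossed products and the polytope homomorphism}\label{sub:crossed}

Let $\K$ be a skew-field and $R=\K*H$ a crossed product
\cite[Section 10.3.2]{Lue02}. For every subgroup $L\subseteq H$, the subring $\K*L$
is an iterated twisted Laurent polynomial ring over $\K$. It is therefore a
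Noetherian domain, and so an Ore domain. Let $\D$ be the skew-field of fractions
of $R$.

For non-zero $r\in R$, let $\PP(r)$ be the convex hull of the support of $r$. One has
$\PP(rs)=\PP(r)+\PP(s)$, so $\PP(s^{-1}r)=\PP(r)-\PP(s)$ defines a homomorphism
$\D^\times\to\Pol(H)$, see \cite{FL17} or \cite[Lemma 3.12]{Kie20}. Composing it with
the Dieudonn\'e determinant gives the \emph{polytope homomorphism}
\[ \PP\colon \GL_n(\D)\to\Pol(H),\qquad A\mapsto\PP(\det A). \]
Note that $\PP(-1)=0$. So $\PP(A)$ does not change when two rows are swapped or a
left multiple of one row is added to another. If $A$ is triangular, then $\PP(A)$ is
the polytope of the product of the diagonal entries.

\subsection{The Atiyah Conjecture and polytope class}\label{sub:atiyah}

A torsion-free group $G$ satisfies the \emph{Atiyah Conjecture} if the kernel of
every matrix over $\Q G$ has integral von Neumann dimension. Let $G$ be such a group
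with $H=H_1(G)_f$ finitely generated, and let $K$ be the kernel of
$\pr\colon G\to H$. Let $\D(G)$ be the division closure of $\Q G$ in the algebra of
affiliated operators. The following facts can be found in \cite[Lemma 10.39]{Lue02}
and \cite[Theorem 3.6]{FL19}.
\begin{itemize}
\item The rings $\D(G)$ and $\D(K)$ are skew-fields.
\item $\D(G)$ is the skew-field of fractions of a crossed product $\D(K)*H$. This
crossed product contains $\Z G$, and $g\in G$ has support $\{\pr(g)\}$.
\item A finite free $\Z G$-chain complex $C_*$ is $L^2$-acyclic if and only if
$\D(G)\otimes_{\Z G}C_*$ is acyclic.
\end{itemize}
Thus Section~\ref{sub:crossed} applies with $\K=\D(K)$ and $\D=\D(G)$.

\begin{dfn}[Polytope class, \cite{Fun18}]
A group $G$ as above is \emph{of polytope class} if, for every square matrix $A$ over
$\Z G$ that is invertible over $\D(G)$, the class of $\PP(A)$ in $\Pol_T(H)$ is
represented by a polytope. It is \emph{of $P\geq0$-class} if this class always has a
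representative $x\in\Pol(H)$ with $x\geq 0$.
\end{dfn}

\subsection{The $L^2$-torsion polytope}\label{sub:torsion}

Let $X$ be a finite free $L^2$-acyclic $G$-CW-complex. Let $C_*$ be its cellular
chain complex, with differential $c$ and a fixed cellular basis. If $\gamma$ is a
chain contraction of a finite based free complex, then $c+\gamma$ restricts to an
isomorphism $(c+\gamma)_\odd$ from the odd to the even part. Its class in reduced
$K_1$ is the Reidemeister torsion, which does not depend on $\gamma$
\cite{Mil66}. Applying this to $\D(G)\otimes_{\Z G}C_*$, we obtain an element
\begin{equation}\label{eq:torsion}
 x(C_*)=\PP\big((c+\gamma)_\odd\big)\in\Pol(H).
\end{equation}
The \emph{$L^2$-torsion polytope} $P(X;G)$ is the class of $-x(C_*)$ in $\Pol_T(H)$.

This agrees with the definition in \cite{FL17}. There $\PP$ is applied to the
negative of the universal $L^2$-torsion $[(vc+\delta)_\odd]-[v_\odd]$, where $v$ is a
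chain endomorphism of $C_*$ that is invertible over $\D(G)$ and $\delta$ satisfies
$c\delta+\delta c=v$. Over $\D(G)$ the map $\gamma=\delta v^{-1}$ is a chain
contraction, and $vc+\delta=(c+\gamma)v$.

For an $L^2$-acyclic group of type $F$ one sets $P(G)=P(EG;G)$. By
Corollary~\ref{cor:homotopy} below, the choice of a finite model for $EG$ does not
matter.

\section{Polytope class and the face inequality}

We keep the notation $R=\K*H\subseteq\D$ of Section~\ref{sub:crossed} and prove the
following theorem.

\begin{thm}[Polytope class]\label{thm:class}
If $A\in M_{n,n}(R)$ is invertible over $\D$, then $\PP(A)$ is a polytope.

In particular, a torsion-free group $G$ which satisfies the Atiyah Conjecture and
has finitely generated $H_1(G)_f$ is of polytope class.
\end{thm}

The first lemma contains all the geometry. Part (1) is a lattice version of the
classical fact that a convex body which slides freely inside another is a summand of
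it, compare \cite[Section 3.2]{Sch93}.

\begin{lem}[Recognizing polytopes and points]\label{lem:geometry}
Let $x\in\Pol(H)$.
\begin{enumerate}
\item If $F_\phi(x)\leq x$ for all $\phi\in\Hom(H,\Z)$, then $x$ is a polytope.
\item If $F_\phi(x)=x$ for all $\phi\in\Hom(H,\Z)$, then $x$ is a point of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x=P-Q$ and let $p$ be a vertex of $P$. The linear forms whose maximum on $P$
is attained only at $p$ make up a non-empty open cone. So we can choose an integral
form $\phi$ in this cone which takes distinct values on the vertices of $Q$. Then
$F_\phi(Q)$ is a vertex $q_p$, and
\[ F_\phi(x)=\{p-q_p\}. \]
This proves (2). In case (1) we get $\{p-q_p\}\leq P-Q$, that is,
$(p-q_p)+Q\subseteq P$. Let $S$ be the convex hull of the lattice points $p-q_p$,
where $p$ runs over the vertices of $P$. Then $S+Q\subseteq P$ because $P$ is convex,
and $S+Q$ contains every vertex $p=(p-q_p)+q_p$. Hence $S+Q=P$ and $x=S$.
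\end{proof}

For $\phi\in\Hom(H,\Z)$, let $E_\phi\subseteq\D$ be the skew-field of fractions of
$\K*\ker\phi$. Let $\Lambda_\phi\subseteq\D$ be the subring generated by $E_\phi$ and
$R$. In particular $\Lambda_0=\D$. The next lemma contains all the algebra. The row
reduction in its proof is that of \cite{FH07,Fun18}.

\begin{lem}[Face inequality]\label{lem:face}
If $A\in M_{n,n}(\Lambda_\phi)$ is invertible over $\D$, then
\[ F_\phi(\PP(A))\leq\PP(A). \]
Equality holds if $A$ is invertible over $\Lambda_\phi$.
\end{lem}
\begin{proof}
Since $F_0$ is the identity, we may assume $\phi\neq0$. Write
$H=\ker\phi\oplus\Z h$ and let $u\in R$ be a unit with support $\{h\}$. Then
$R=\bigoplus_{i\in\Z}(\K*\ker\phi)u^i$. Conjugation by $u$ preserves $\K*\ker\phi$
and hence $E_\phi$, so $\Lambda_\phi=\sum_{i\in\Z}E_\phi u^i$. Passing to a common
left denominator of the coefficients shows that this sum is direct, and that every
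element of $\Lambda_\phi$ has the form
\begin{equation}\label{eq:fraction}
 s^{-1}r\qquad\text{with } r\in R \text{ and } 0\neq s\in\K*\ker\phi.
\end{equation}

Thus $\Lambda_\phi$ is a twisted Laurent polynomial ring in one variable over a
skew-field. It has division with remainder with respect to the difference between
the highest and the lowest exponent of $u$. Run the Euclidean algorithm on one column
after the other, swapping rows and adding left multiples of rows to other rows. This
makes $A$ triangular over $\Lambda_\phi$ without changing $\PP(A)$. Writing the
product of the diagonal entries as in \eqref{eq:fraction}, we get
$\PP(A)=\PP(r)-\PP(s)$. Since $\phi$ vanishes on $\PP(s)$, we have
$F_\phi(\PP(s))=\PP(s)$, and therefore
\[ F_\phi(\PP(A))=F_\phi(\PP(r))-\PP(s)\leq\PP(r)-\PP(s)=\PP(A). \]

If $A^{-1}$ also has entries in $\Lambda_\phi$, then the same inequality for
$\PP(A^{-1})=-\PP(A)$ gives the reverse estimate.
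\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The ring $R$ lies in every $\Lambda_\phi$. So $F_\phi(\PP(A))\leq\PP(A)$ for all
$\phi$ by Lemma~\ref{lem:face}, and $\PP(A)$ is a polytope by
Lemma~\ref{lem:geometry}~(1). For the second statement take $R=\D(K)*H_1(G)_f$, which
contains $\Z G$.
\end{proof}

\begin{cor}[Homotopy invariance, \cite{Fun18,Kie20}]\label{cor:homotopy}
For $G$ as in Theorem~\ref{thm:class}, the polytope $P(X;G)$ depends only on the
$G$-homotopy type of the finite free $L^2$-acyclic $G$-CW-complex $X$.
\end{cor}
\begin{proof}
The universal $L^2$-torsions of $G$-homotopy equivalent complexes differ by a
Whitehead torsion \cite[Theorem 2.5]{FL17}, that is, by the class of some
$A\in\GL_n(\Z G)$. As $A$ is invertible over every $\Lambda_\phi$,
Lemmas~\ref{lem:face} and~\ref{lem:geometry}~(2) show that $\PP(A)$ is a point.
\end{proof}

\begin{remark}[Comparison with the earlier criterion]
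The criterion \cite[Lemma 4.7]{Fun18} says that a class in $\Pol_T(H)$ is represented
by a polytope if, for every $\phi$, it can be written as $P'-Q'$ with $Q'$ contained
in the kernel of $\phi$. Any lift $x\in\Pol(H)$ can then be written in the same way,
after translating $P'$. Hence $F_\phi(x)\leq x$, and the criterion follows from
Lemma~\ref{lem:geometry}~(1). The proof in \cite{Fun18} must control the faces of $x$
of all dimensions and their intersections, whereas ours sees only vertices. We have
made this step-by-step comparison only with \cite{Fun18}, and not with the proof of
\cite[Theorem 3.14]{Kie20}.
\end{remark}

\section{Amenability and the $L^2$-torsion polytope}

The plan is to show that the chain complex of $EG$ is already contractible over each
$\Lambda_\phi$. Its torsion then gives equality in the face inequality, which forces
the polytope to be a point.

Amenability enters only through Tamari's theorem \cite{Tam57}: if $M$ is amenable and
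$\Z M$ has no zero-divisors, then $\Z M$ is a left and right Ore domain. A short
proof is given in \cite[Theorem 2.14]{Kie20}. The following lemma is an algebraic
version of the Cheeger-Gromov argument \cite{CG86} for the vanishing of $L^2$-Betti
numbers.

\begin{lem}\label{lem:acyclic}
Let $M$ be a non-trivial amenable normal subgroup of a group $G$. Let $\Lambda$ be a
ring containing $\Z G$, and suppose that some skew-field $E\subseteq\Lambda$ contains
$\Z M$. Then $H_*(G;\Lambda)=0$.
\end{lem}
\begin{proof}
By Tamari's theorem, $\Z M$ has a skew-field of fractions $E'\subseteq E$, and $E'$
is flat over $\Z M$. Being a right $E'$-vector space, $\Lambda$ is a flat right
$\Z M$-module. So $H_q(M;\Lambda)=0$ for $q>0$. For $1\neq m\in M$, the element $1-m$
is a unit of $\Lambda$ and annihilates $\Z$, so
$H_0(M;\Lambda)=\Lambda\otimes_{\Z M}\Z=0$ as well. The claim now follows from the
Lyndon-Hochschild-Serre spectral sequence
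\[ H_p\big(G/M;H_q(M;\Lambda)\big)\Longrightarrow H_{p+q}(G;\Lambda). \qedhere\]
\end{proof}

\begin{thm}[Vanishing and amenability]\label{thm:vanishing}
Suppose that a group $G$ of type $F$ satisfies the Atiyah Conjecture and has a
non-cyclic amenable normal subgroup $N$. Then $G$ is $L^2$-acyclic and $P(G)=0$.
\end{thm}
\begin{proof}
A group of type $F$ is torsion-free and finitely generated, so we are in the setting
of Section~\ref{sub:atiyah}. Let $C_*$ be the cellular chain complex of a finite
model for $EG$, and let $\phi\in\Hom(H,\Z)$.

The subgroup $M=N\cap\ker(\phi\circ\pr)$ is amenable and normal in $G$. It is
non-trivial because $N$ does not embed in $\Z$. Moreover
\[ \Z M\subseteq\D(K)*\ker\phi\subseteq E_\phi\subseteq\Lambda_\phi. \]
By Lemma~\ref{lem:acyclic}, the finite free $\Lambda_\phi$-chain complex
$\Lambda_\phi\otimes_{\Z G}C_*$ is acyclic, and hence contractible. The case $\phi=0$
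says that $G$ is $L^2$-acyclic.

For each $\phi$ we may thus compute $x(C_*)$ in \eqref{eq:torsion} with a contraction
$\gamma$ defined over $\Lambda_\phi$. Then $(c+\gamma)_\odd$ is invertible over
$\Lambda_\phi$, and Lemma~\ref{lem:face} gives $F_\phi(x(C_*))=x(C_*)$. By
Lemma~\ref{lem:geometry}~(2), $x(C_*)$ is a point, so $P(G)=0$ in $\Pol_T(H)$.
\end{proof}

\begin{cor}[The theorems of Funke and Kielak]
Let $G$ be a group of type $F$. In each of the following cases, $G$ is $L^2$-acyclic
and $P(G)=0$.
\begin{enumerate}
\item $G$ is of $P\geq0$-class and has a non-abelian elementary amenable normal
subgroup.
\item $G$ is amenable, is not cyclic, and satisfies the Atiyah Conjecture.
\item $G$ is elementary amenable and not cyclic.
\end{enumerate}
\end{cor}
\begin{proof}
The Atiyah Conjecture is part of the definition of $P\geq0$-class, so (1) is a
special case of Theorem~\ref{thm:vanishing}. For (2) take $N=G$. Case (3) follows from
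(2), since Linnell \cite{Lin93} proved the Atiyah Conjecture for torsion-free
elementary amenable groups.
\end{proof}

\begin{remark}[The hypothesis on $N$]
One cannot allow $N\cong\Z$ in Theorem~\ref{thm:vanishing}, because
$P(\Z)=-[0,1]\neq0$. On the other hand it suffices that $N$ be subnormal. In that
case $M$ is subnormal too, and one applies the spectral sequence in
Lemma~\ref{lem:acyclic} once for each step of a subnormal series from $M$ to $G$.
\end{remark}

\end{document}
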